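# Saddlepoint accuracy without exponential families: large deviations for $r^*$ and the iterated bootstrap, with application to spatial panels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that explicit versions of the modified likelihood root $r^*$ satisfy
$$P_\theta(r^*\ge x)=(1-\Phi(x))\{1+O((1+x)n^{-3/2})\},\qquad 0\le x\le c\sqrt n,$$
in general smooth continuous models with nuisance parameters. We assume no independence, exponential-family structure, ancillary statistic or exponential moments. For joint hypotheses, an explicit statistic has relative error $O((1+x^2)n^{-2})$. Under an added Hellinger separation condition, each iteration of the parametric bootstrap divides the order of the relative error by $n$, uniformly down to levels $e^{-cn}$. We verify the hypotheses for fixed-effects spatial panels with Gaussian or non-Gaussian errors.

## 1. Introduction

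Jiang, La Vecchia, Ronchetti and Scaillet [1] seek $p$-values for spatial panel models with small *relative* error in the tails when nuisance parameters are unknown. We solve this problem for a general class of dependent models that includes theirs. Throughout, $n$ is the effective sample size.

### Best previous results

*Spatial panels.* Robinson and Rossi [2] give Edgeworth expansions, with absolute error. For Gaussian errors, [1] states relative error $O(n^{-1})$ when all parameters are specified. For composite hypotheses it adopts the test of [3], with relative error $O(n^{-1})$ in the normal region only. The derivation in [1] treats the site-wise scores as independent. They are not: in the pure lag model at $\lambda=0$, the scores $\varepsilon_i\sum_jw_{ij}\varepsilon_j$ have covariances $w_{ij}w_{ji}$. We use no result of [1].

*Curved exponential families.* Barndorff-Nielsen's $r^*$ [4] has relative error $O(n^{-3/2})$ in the normal region and $O(n^{-1})$ in large-deviation regions; see Jensen [5] and Barndorff-Nielsen and Wood [6]. It requires an exact or approximate ancillary statistic.

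*General models.* Skovgaard [7], Severini [8] and Fraser, Reid and Wu [9] gave computable versions of $r^*$.

- Skovgaard sketched a large-deviation result for curved exponential models. He noted that its rate may be only $O(n^{-1/2})$, and that "for general regular models asymptotic properties are less clear".
- He and Severini [10] proved error $O(n^{-1})$ for the statistics of [7, 8], for i.i.d. data with exponential moments and Cramér's condition. Their Edgeworth argument does not give relative error in the far tails.
- The third-order accuracy of [9] is derived by local expansions for independent observations; see [11].

*Bootstrap.* At a fixed level, each iteration of the constrained parametric bootstrap gains a factor $n^{-1}$ [12–14]. For the nonparametric bootstrap of smooth functions of means, relative errors at moderately large deviations are treated in [15].

### What is new

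1. The explicit statistics have, in general dependent models, the unconditional accuracy that $r^*$ has in curved exponential families (Theorem 1). This settles Skovgaard's question for rejection probabilities in smooth continuous models.
2. Relative error smaller than any prescribed power of $n$ is attainable down to exponentially small levels, with unknown nuisance parameters (Theorem 2). I know of no earlier result of this kind even for general curved exponential families.
3. Both results hold for the spatial panel model (Theorem 3).

The proof uses no Edgeworth expansion or Fourier inversion. We mix over the parameter, freeze the noise that generates the data, and change variables from the parameter to the likelihood roots.

The ingredients have precedents. Mixture changes of measure come from sequential analysis [16], and nested signed roots from [5, 17]. Solving for the parameter at fixed noise comes from fiducial and conditional Monte Carlo methods [18].

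## 2. Setting and results

Let $\Theta\subset\mathbb R^d$ be compact and convex with nonempty interior. For each $n$, the data $y$ have a positive density $e^{\ell(\theta;y)}$, smooth in $\theta$. They can be generated as $y=F(\theta,\varepsilon)$, where the law of $\varepsilon$ does not depend on $\theta$. Dependence on $n$ is suppressed, and all assumptions are needed only for large $n$.

A $C^\infty$ random function $Y$ on a power of $\Theta$ is **regular** if, for all $k$ and $m$,
$$\|EY\|_{C^k}=O(1),\qquad E\|Y-EY\|_{C^k}^m=O(n^{-m/2}).$$
Put
$$L(t,s)=\frac{\ell(t;F(s,\varepsilon))-\ell(s;F(s,\varepsilon))}{n},\qquad \Lambda(t,s)=EL(t,s)=-\frac{\mathrm{KL}(P_s\|P_t)}n .$$

- **(A1)** $L$ is regular.
- **(A2)** $\Lambda(t,s)\le-\kappa|t-s|^2$ for some $\kappa>0$.
- **(A3)** (Bootstrap only.) For each $\delta>0$ there is $\eta>0$ such that $\int\sqrt{dP_s\,dP_t}\le e^{-\eta n}$ whenever $|t-s|\ge\delta$.

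For independent observations, (A1) holds if every derivative of the summands of $nL$ has uniformly bounded moments of each order. This follows from the Rosenthal and Sobolev inequalities. Cauchy regression with bounded covariates is an example.

### The statistics

An $\mathbb R^d$-valued function $\varphi(t,a;y)$ is **admissible** if $H(t,a,s)=n^{-1}\varphi(t,a;F(s,\varepsilon))$ is regular and
$$\partial_t\,EH(t,s,s)=\partial_t\partial_s\Lambda(t,s).\tag{1}$$
There are two main examples.

* *Skovgaard's choice*, in the form of [19], is $\varphi(t,a)=-\partial_a\mathrm{KL}(P_a\|P_t)$. It is always admissible under (A1). For $N(\mu_\theta,\Sigma_\theta)$, up to an irrelevant term free of $t$,
$$\varphi_i(t,a)=(\partial_i\mu_a)^\top\Sigma_t^{-1}(\mu_t-\mu_a)-\tfrac12\operatorname{tr}(\Sigma_t^{-1}\partial_i\Sigma_a).$$
* *The Fraser–Reid–Wu choice*, for invertible $F(a,\cdot)$, is $\varphi(t,a;y)=\partial_u\ell(t;F(u,e))|_{u=a}$, where $F(a,e)=y$. It satisfies (1) even before taking expectations, so it is admissible whenever $H$ is regular.

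For $0\le j\le d$, let $\hat\theta_j$ be a measurable maximizer of $\ell$ over
$$\Theta_j(\theta)=\{t\in\Theta:t_i=\theta_i\text{ for }i\le j\}.$$
Thus $\hat\theta_0$ is the MLE and $\hat\theta_d=\theta$. The nested signed roots are
$$r_j=\operatorname{sgn}\big((\hat\theta_{j-1})_j-\theta_j\big)\sqrt{2\{\ell(\hat\theta_{j-1})-\ell(\hat\theta_j)\}} .$$

Write $\varphi(t)=\varphi(t,\hat\theta_0;y)$. Let $D_j$ be the determinant of $(-\partial_a\partial_b\ell(\hat\theta_j))_{a,b>j}$, with $D_d=1$. Define
$$U_j=\frac{\det\big[\varphi(\hat\theta_0)-\varphi(\hat\theta_1),\dots,\varphi(\hat\theta_{j-1})-\varphi(\hat\theta_j),\ \partial_{j+1}\varphi(\hat\theta_j),\dots,\partial_d\varphi(\hat\theta_j)\big]}{\det\partial_t\varphi(\hat\theta_0)}\sqrt{\frac{D_0}{D_j}},$$
so that $U_0=1$, and set
$$r_j^*=r_j+\frac1{r_j}\log\frac{U_j}{r_jU_{j-1}}.\tag{2}$$
For $j=1$ and the two choices above, these are the statistics of [7] and [9].

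As a safeguard, put $r_j^*=r_j$ if (2) is undefined or gives $|r_j^{*2}-r_j^2|>\log n$. We show that this happens with probability $O(n^{-m})$ for every $m$.

We test a hypothesis specifying $\theta_1,\dots,\theta_p$. The vectors $r_{1:p}$ and $r^*_{1:p}$ do not involve the nuisance values $\theta_{p+1},\dots,\theta_d$. Two cases are treated together:

* **One-sided:** $p=1$, $\Psi(z)=1-\Phi(z)$ or $\Phi(z)$, and $\nu=1/2$.
* **Two-sided or joint:** $p\ge 1$, $\Psi(z)=P(\chi^2_p\ge|z|^2)$, and $\nu=1$.

A $p$-value $\pi$ is **tail-accurate of order $k$** if for each compact $K\subset\operatorname{int}\Theta$ there are $c,C>0$ such that, for large $n$,
$$\left|\frac{P_\theta(\pi\le\alpha)}\alpha-1\right|\le \frac C{n^{k}}\left(\frac{\log(e/\alpha)}n\right)^{\nu},\qquad\theta\in K,\quad e^{-cn}\le\alpha\le1 .$$

**Theorem 1.** *Assume (A1) and (A2), and let $\varphi$ be admissible. Then $\Psi(r^*_{1:p})$ is tail-accurate of order 1. In particular, uniformly for $\theta\in K$ and $0\le x\le c\sqrt n$,*
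$$\frac{P_\theta(\pm r_1^*\ge x)}{1-\Phi(x)}=1+O\Big(\frac{1+x}{n^{3/2}}\Big),\qquad 
\frac{P_\theta(|r^*_{1:p}|\ge x)}{P(\chi_p^2\ge x^2)}=1+O\Big(\frac{1+x^2}{n^{2}}\Big).$$

The iterated bootstrap $p$-values are
$$\pi_0=\Psi(r_{1:p}),\qquad \pi_{k+1}=\mathsf F_{k,\hat\theta_p}(\pi_k),\qquad\text{where } \mathsf F_{k,\theta}(\alpha)=P_\theta(\pi_k\le\alpha).$$
Thus $\pi_1$ is the ordinary parametric bootstrap likelihood ratio test and $\pi_2$ is the double bootstrap. No safeguard is applied.

**Theorem 2.** *Under (A1)–(A3), $\pi_k$ is tail-accurate of order $k$ for every $k\ge0$.*

### Spatial panels

Let $y\in\mathbb R^{nq}$, with $q$ fixed, satisfy
$$(I-\rho W_2)\{(I-\lambda W_1)y-X\beta\}=\sigma\varepsilon .\tag{3}$$
The parameter is $(\beta,\lambda,\rho,\sigma)$, in any order, with $\sigma>0$ on $\Theta$. Some components may be held fixed.

The Lee–Yu transformation [20] removes the fixed effects from the $T$-period panel of [1]. It gives (3) with $q=T-1$ and one block per site. For Gaussian errors one may instead take $q=1$ and let $n$ be $T-1$ times the number of sites, so that $T$ is unrestricted.

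- **(S1)** The entries of $X$ are bounded. The absolute row and column sums of $W_1$, $W_2$, $(I-\lambda W_1)^{-1}$ and $(I-\rho W_2)^{-1}$ are bounded, uniformly in $n$ and on $\Theta$.
- **(S2)** The blocks $\varepsilon_i\in\mathbb R^q$ are i.i.d. with mean zero, identity covariance and a fixed known density $e^\psi$. The function $\psi$ and all its derivatives have polynomial growth, and $Ee^{a|\varepsilon_1|}<\infty$ for some $a>0$.
- **(S3)** The mean and covariance of $y$ identify the parameter: $|\mu_t-\mu_s|^2+\|\Sigma_t-\Sigma_s\|_F^2\ge cn|t-s|^2$ for some $c>0$.

Condition (S2) covers Gaussian and logistic laws and finite normal mixtures. Sufficient conditions for (S3) are given in Section 7.

**Theorem 3.** *Under (S1)–(S3), conditions (A1)–(A3) hold and both choices of $\varphi$ are admissible. Hence Theorems 1 and 2 apply to any subset of the parameters of (3), with the others unknown.*

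## 3. The likelihood at fixed noise

Let $\Xi=(L,H)$ and $\bar\Xi=E\Xi$. By Markov's inequality and a diagonal argument, there are integers $k_n\to\infty$ such that
$$G=\{\varepsilon:\|\Xi-\bar\Xi\|_{C^{k_n}}\le n^{-1/4}\}\quad\text{satisfies}\quad P(G^c)=O(n^{-m})\text{ for all }m.$$

This section is deterministic. We let $\Xi$ range over the convex set $\mathcal X$ of all smooth pairs satisfying the inequality that defines $G$. Statistics are computed with $nL(\cdot,s)$ and $nH(\cdot,\cdot,s)$ in place of $\ell$ and $\varphi$. For $\varepsilon\in G$, they are the statistics of the data $F(s,\varepsilon)$. Put $R=r/\sqrt n$, a function of $(s,\theta)$.

Fix a compact $K\subset\operatorname{int}\Theta$, and let $\theta$ range over a small fixed neighbourhood of $K$. We write $b=\mathcal O(a_n)$ if $b$ **and each of its partial derivatives**, including those in $\theta$, are $O(a_n)$, uniformly over the domain and over $\mathcal X$. The letters $c,C,\eta$ denote positive constants.

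Since $\Lambda(\cdot,s)$ is maximal at $s$, we have $\partial_t\Lambda(s,s)=0$. Differentiating this identity and using (A2),
$$I(s):=-\partial_t^2\Lambda(s,s)=\partial_t\partial_s\Lambda(s,s)\succeq2\kappa\,\mathrm{Id}.$$
Let $J_j(t)$ be the block of $-\partial_t^2L(t,s)$ with indices greater than $j$, and put $\det J_d=1$.

**Lemma 4.** *There are $\delta,c>0$ such that the following hold for large $n$. If $|s-\theta|>\delta$, then $|R|>4c$. On $|s-\theta|\le\delta$:*

1. *$L(\cdot,s)$ has a unique maximizer $t^j$ on $\Theta_j(\theta)$, and $t^j$ and $R$ are $\mathcal O(1)$.*
2. *For any $h=\mathcal O(1)$, the map $s\mapsto R+h/n$ is a diffeomorphism onto a set containing $\{|x|\le 2c\}$. Its Jacobian determinant is bounded below by a positive constant, and its inverse $S_h$ is $\mathcal O(1)$.*
3. *There is $h^*=\mathcal O(1)$ with $r^*=\sqrt n(R+h^*/n)$ wherever no $R_j$ vanishes. The safeguard is inactive there.*
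4. *When $\Xi=\bar\Xi$, the function*
$$\mathcal A=\frac{\sqrt{\det J_0(t^0)}\;e^{R\cdot h^*}}{\det\partial_sR}$$
*is identically $1$.*
5. *We have*
$$\omega(s):=\frac{(2\pi/n)^{d/2}}{\int_\Theta e^{n\{L(t,s)-L(t^0,s)\}}dt}=\sqrt{\det J_0(t^0)}+\mathcal O(n^{-1}).$$

*Proof.* We decrease $\delta$ finitely many times and choose $c$ last. If $|s-\theta|>\delta$, then
$$|R|^2/2\ge L(s,s)-L(\theta,s)\ge\kappa\delta^2-2n^{-1/4},$$
which gives the first assertion.

*Maximizers.* Let $|s-\theta|\le\delta$. Any maximizer $t$ on $\Theta_j(\theta)$ has $L(t,s)\ge L(\theta,s)$, so $\kappa|t-s|^2\le C\delta^2+2n^{-1/4}$. It therefore lies in an interior ball of radius $O(\delta)$ about $\theta$, on which $J_0\succeq\kappa\,\mathrm{Id}$. Strict concavity gives uniqueness, and the implicit function theorem gives $t^j=\mathcal O(1)$.

*Roots.* Put $m_j=(t^{j-1})_j$ and $e_j=m_j-\theta_j$. Let $\tau_j(v)$ denote $t^j$ with $\theta_j$ replaced by $v$. After decreasing $\delta$, it is defined and smooth for $v$ between $\theta_j$ and $m_j$. It joins $\tau_j(\theta_j)=t^j$ to $\tau_j(m_j)=t^{j-1}$.

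The profile $l_j(v)=L(\tau_j(v),s)$ satisfies $l_j'(m_j)=0$. The Schur complement formula gives $-l_j''=\det J_{j-1}/\det J_j$, evaluated at $\tau_j(v)$. By Taylor's formula,
$$R_j=e_ja_j,\qquad a_j=\Big(-2\int_0^1(1-u)\,l_j''(m_j-ue_j)\,du\Big)^{1/2}.$$
Both $a_j$ and $1/a_j$ are $\mathcal O(1)$. This proves (1).

For a smooth function $f(t)$, define
$$\Delta_jf=a_j^{-1}\int_0^1(f\circ\tau_j)'(\theta_j+ue_j)\,du .$$
This is smooth in $(s,\theta)$ and equals $\{f(t^{j-1})-f(t^j)\}/R_j$ when $R_j\ne0$.

Differentiate $R_j^2/2=L(t^{j-1},s)-L(t^j,s)$ in $s$. The terms involving derivatives of the maximizers vanish, and so
$$\partial_sR_j=\Delta_j\{\partial_sL(\cdot,s)\}.\tag{4}$$
The identity extends to $R_j=0$ by continuity in $\theta_j$, because $m_j$ does not depend on $\theta_j$.

*Dependence on $\Xi$.* The objects $t^j$ and $R$, and the objects $V_j$, $h^*$, $\mathcal A$, $S_0$ constructed below, are built from $\Xi$ by finitely many operations. These are differentiation, composition, integration over $[0,1]$, application of smooth functions on compact subsets of their domains, and solution of equations with uniformly invertible Jacobian.

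Let $\mathcal B$ be such an object and let $\xi=\Xi-\bar\Xi$. By the chain rule, each term of the $i$th $u$-derivative of $\mathcal B(\bar\Xi+u\xi)$ has exactly $i$ factors that are values or derivatives of $\xi$. Its other factors are $\mathcal O(1)$. Hence for each $k$ there is $k'$ such that
$$\|\mathcal B(\Xi)-\mathcal B(\bar\Xi)-\mathcal L\xi\|_{C^k}\le C\|\xi\|_{C^{k'}}^2,\qquad\|\mathcal L\xi\|_{C^k}\le C\|\xi\|_{C^{k'}},\tag{5}$$
where the linear map $\mathcal L$ depends only on $\bar\Xi$.

*Proof of (2).* At $\Xi=\bar\Xi$ and $s=\theta$, all $t^j$ equal $\theta$. Then $R=0$, and (4) reads $\partial_sR_j=I(\theta)\tau_j'/a_j$. The vectors $\tau_j'$ form a unit triangular matrix, and $\prod_j a_j^2=\det I(\theta)$. So at this point $\partial_sR$ is a bounded matrix with determinant $\sqrt{\det I(\theta)}$.

By (1) and (5), $\partial_s(R+h/n)$ differs from this matrix by $O(\delta)+o(1)$ throughout the ball. Also $R+h/n=o(1)$ at its centre. The quantitative inverse function theorem gives (2), with $\delta$ and $c$ independent of $h$.

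*Proof of (3).* Let $f(t)=H(t,t^0,s)$. In $V_j=U_j/(r_1\cdots r_j)$ the powers of $n$ cancel, leaving
$$V_j=\frac{\det[\Delta_1f,\dots,\Delta_jf,\partial_{j+1}f(t^j),\dots,\partial_df(t^j)]}{\det\partial_tf(t^0)}\sqrt{\frac{\det J_0(t^0)}{\det J_j(t^j)}}.\tag{6}$$
By admissibility, $\partial_tf(t^0)=I(s)+o(1)$. Thus $V_j=\mathcal O(1)$.

Suppose $e_j=0$. Then $t^j=t^{j-1}$ and $a_j^2=\det J_{j-1}/\det J_j$. Moreover $a_j\Delta_jf$ equals $\partial_jf(t^j)$ plus a combination of the later columns. So $V_j=V_{j-1}$ whenever $e_j=0$. In particular all $V_j$ equal $1$ at $\Xi=\bar\Xi$, $s=\theta$, and hence $V_j\in[1/2,2]$ for small $\delta$.

Neither $V_{j-1}$ nor $m_j$ depends on $\theta_j$. Regarding $V_j$ as a function of $\theta_j$, and decreasing $\delta$ again, we obtain
$$h^*_j:=\frac1{R_j}\log\frac{V_j}{V_{j-1}}=-\frac1{a_j}\int_0^1(\partial_{\theta_j}\log V_j)(\theta_j+ue_j)\,du=\mathcal O(1).$$
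Formula (2) becomes $r^*=\sqrt n(R+h^*/n)$. The difference $r_j^{*2}-r_j^2=2R_jh_j^*+h_j^{*2}/n$ is bounded, so the safeguard is inactive.

*Proof of (4).* Telescoping gives $e^{R\cdot h^*}=V_d$. By equations (4) and (6),
$$\mathcal A=\frac{\det J_0(t^0)}{\det\partial_tf(t^0)}\cdot\frac{\det[\Delta_1f,\dots,\Delta_df]}{\det[\Delta_1\partial_sL,\dots,\Delta_d\partial_sL]} .$$
At $\Xi=\bar\Xi$ we have $t^0=s$. By admissibility, $f$ and $\partial_s\Lambda(\cdot,s)$ then differ by a term free of $t$, so the second ratio is $1$. The first ratio is $\det I(s)/\det I(s)=1$.

*Proof of (5).* Insert a smooth cutoff in $t-s$ of small fixed radius. By (A2), the outer part of the integral is exponentially small, as are its $s$-derivatives. In the inner part substitute
$$z=\Big(2\int_0^1(1-u)J_0(t^0+u(t-t^0))\,du\Big)^{1/2}(t-t^0).$$
That part becomes $\int e^{-n|z|^2/2}b(z,s)\,dz$, where $b=\mathcal O(1)$ is compactly supported in $z$ and $b(0,s)=\det J_0(t^0)^{-1/2}$. Expand $b$ and each of its $s$-derivatives to second order in $z$. The linear terms integrate to zero. ∎

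## 4. A density formula

Let $\gamma_p$ be the standard Gaussian density on $\mathbb R^p$, and let $d(B)$ be the distance from a set $B$ to the origin.

A statistic $Z\in\mathbb R^p$ **has factor $g$** if there are $c,\eta>0$ such that $\log g(x,\theta)=\mathcal O(1)$ on $|x|\le c$ and, for every $m$,
$$P_\theta(Z\in B)=\int_{B\cap\{|z|\le c\sqrt n\}}\gamma_p(z)\,g(z/\sqrt n,\theta)\,dz+O\big(n^{-m}e^{-d(B)^2/2}+e^{-\eta n}\big),\tag{7}$$
uniformly in $\theta$ and in Borel sets $B$. One may always decrease $c$, at the cost of decreasing $\eta$.

**Proposition 5.** *Let $Z(y,\theta)\in\mathbb R^d$ satisfy $\big||Z|^2-|r|^2\big|\le C\log n$ everywhere. Suppose that for $\varepsilon\in G$ and almost every $s$ with $|s-\theta|\le\delta$,*
$$Z(F(s,\varepsilon),\theta)=\sqrt n(R+h/n),\qquad h=\mathcal O(1).$$
*Then $Z$ has factor $g=E[1_GA_h]$, where*
$$A_h(x,\theta)=\left.\frac{\omega\,\exp\{x\cdot h-|h|^2/(2n)\}}{\det\partial_s(R+h/n)}\right|_{s=S_h(x,\theta)} .\tag{8}$$

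*Proof.* For any event $\mathcal E$, Fubini's theorem gives
$$P_\theta(\mathcal E)=\int_\Theta E_s\Big[\frac{1_{\mathcal E}\,e^{\ell(\theta)}}{\int_\Theta e^{\ell(t)}dt}\Big]ds
=E\int_\Theta\frac{1_{\mathcal E}(F(s,\varepsilon))\;e^{-|r|^2/2}}{\int_\Theta e^{n\{L(t,s)-\max L(\cdot,s)\}}dt}\,ds.\tag{9}$$

Put $\Gamma=1+n\|L\|_{C^1}$. Shrink $\Theta$ by the factor $1/\Gamma$ towards a maximizer of $L(\cdot,s)$. By convexity the resulting set lies in $\Theta$, and on it the exponent in the last denominator is at least $-C$. So that denominator is at least $c\,\Gamma^{-d}$. Since $E\Gamma^{2d}=O(n^{2d})$, it follows that
$$P_\theta(|r|\ge x)\le Cn^de^{-x^2/2}\qquad(x\ge0).\tag{10}$$
Hence $\{|Z|>c\sqrt n\}$ has exponentially small probability, and we may assume $B\subset\{|z|\le c\sqrt n\}$.

Take $\mathcal E=\{Z\in B\}$. On this event $e^{-|r|^2/2}\le n^Ce^{-d(B)^2/2}$. By Cauchy–Schwarz, the contribution of $G^c$ to (9) is at most
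$$Cn^Ce^{-d(B)^2/2}\,E[\Gamma^d1_{G^c}]=O(n^{-m}e^{-d(B)^2/2}).$$
The exceptional event thus carries the same Gaussian factor as the main term. This is why exponential moments are unnecessary.

On $G$, only $|s-\theta|\le\delta$ contributes, by Lemma 4. For fixed $\varepsilon$, substitute $z=\sqrt n(R+h/n)$ and write $x=z/\sqrt n$. Then
$$-\frac{|r|^2}2=-\frac{|z|^2}2+x\cdot h-\frac{|h|^2}{2n},\qquad ds=\frac{n^{-d/2}\,dz}{\det\partial_s(R+h/n)} .$$
The reciprocal of the denominator in (9) is $(n/2\pi)^{d/2}\omega$. So the contribution of $G$ is exactly $\int_B\gamma_d(z)E[1_GA_h(z/\sqrt n,\theta)]\,dz$.

Finally, $\log A_h=\mathcal O(1)$ by Lemma 4, and $P(G)\to1$. Hence $\log g=\mathcal O(1)$. ∎

**Marginals.** If $Z\in\mathbb R^d$ has factor $g$, then $Z_{1:p}$ has factor
$$\Pi g(x,\theta)=\int_{|z|\le c\sqrt n/2}\gamma_{d-p}(z)\,g\big((x,z/\sqrt n),\theta\big)\,dz,\qquad|x|\le c/2,$$
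because the omitted region has exponentially small Gaussian mass. For $p=d$ put $\Pi g=g$. By Taylor's formula and symmetry,
$$b=\mathcal O(a_n)\quad\Longrightarrow\quad\Pi b(x,\theta)=b((x,0),\theta)+\mathcal O(a_n/n).\tag{11}$$

For a factor $g$ on $\mathbb R^p$, put $\bar g=g$ in the one-sided case. In the other case let $\bar g$ be the average of $g$ over orthogonal transformations of $x$. Call $g$ **flat of order $k$** if $\nabla_x\bar g=\mathcal O(n^{-k})$ on a fixed ball about $0$.

**Lemma 6.** *If $Z$ has a factor that is flat of order $k$, then $\Psi(Z)$ is tail-accurate of order $k$.*

*Proof.* The set $B_\alpha=\{\Psi\le\alpha\}$ has Gaussian measure $\alpha$. Standard Gaussian tail bounds give
$$e^{-d(B_\alpha)^2/2}\le C\alpha\sqrt{\log(e/\alpha)},\qquad\int_{B_\alpha}|z|^{2\nu}\gamma_p\le C\alpha\{\log(e/\alpha)\}^\nu .$$
For $\alpha\ge e^{-c'n}$ with $c'$ small, the error in (7) is therefore $O(n^{-m}\alpha)$ for every $m$. So is the Gaussian mass of $\{|z|>c\sqrt n\}$.

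In the integral over $B_\alpha$ we may replace $g$ by $\bar g$. Flatness gives
$$\bar g(x,\theta)=\bar g(0,\theta)+O(n^{-k}|x|^{2\nu}),$$
where for $\nu=1$ we use that $\bar g$ is even. Hence
$$P_\theta(\Psi(Z)\le\alpha)/\alpha=\bar g(0,\theta)+O\big(n^{-k}\{\log(e/\alpha)/n\}^\nu\big).$$
Taking $\alpha=1$ shows that $\bar g(0,\theta)=1+O(n^{-k-\nu})$. ∎

## 5. Proof of Theorem 1

By parts 2 and 3 of Lemma 4, Proposition 5 applies to $Z=r^*$. Indeed, the set of $s$ where some $R_j$ vanishes is Lebesgue null.

We have $S_{h^*}=S_0+\mathcal O(n^{-1})$. Together with part 5 of Lemma 4, this gives
$$A_{h^*}=\mathcal A\circ S_0+\mathcal O(n^{-1}).$$
Apply (5) to $\mathcal B=\mathcal A\circ S_0$ and take expectations over $G$. There are three terms:

- The constant term $\mathcal B(\bar\Xi)$ is $1$, by part 4 of Lemma 4.
- Since $E\xi=0$, the linear term contributes $-\mathcal LE[1_{G^c}\xi]=\mathcal O(n^{-m})$.
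- The remainder contributes $O(E\|\xi\|^2_{C^{k'}})=O(n^{-1})$ in each $C^k$ norm.

So $r^*$ has factor $1+\mathcal O(n^{-1})$. By (11), so does $r^*_{1:p}$, and Lemma 6 completes the proof. ∎

Now apply (9) to the event that the safeguard is used. The set $G^c$ contributes $O(n^{-m})$. On $G$, the region $|s-\theta|>\delta$ contributes an exponentially small amount and the rest contributes zero. Thus the statistic *without* the safeguard satisfies Theorem 1 at all levels $\alpha\ge n^{-m}$, for any fixed $m$.

## 6. Proof of Theorem 2

We need two further lemmas.

**Lemma 7.** *Under (A1) and (A3), for each $\delta'>0$ there is $\eta>0$ such that $P_\theta(|\hat\theta_p-\theta|>\delta')\le e^{-\eta n}$ for large $n$, uniformly in $\theta$.*

*Proof.* Let
$$Y=\int_{t\in\Theta,\ |t-\theta|\ge\delta'/2}e^{\{\ell(t)-\ell(\theta)\}/2}\,dt .$$
By (A3), $E_\theta Y$ is exponentially small. We always have $\ell(\hat\theta_p)\ge\ell(\theta)$. If $|\hat\theta_p-\theta|>\delta'$, shrinking $\Theta$ towards $\hat\theta_p$ by a small multiple of $1/\Gamma$ shows that $Y\ge c\,\Gamma^{-d}$. The probability is therefore at most
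$$CE(Y\Gamma^d)^{1/2}\le C(EY\cdot E\Gamma^d)^{1/2}.\qquad∎$$

**Lemma 8.** *Suppose $Z\in\mathbb R^p$ has a factor $g$ that is flat of order $k$. For each $m$ there is a deterministic $v(x,\theta)=\mathcal O(1)$ such that, with $Q=x+n^{-k-1}v$ and for $x$ in a fixed ball about $0$,*
$$P_\theta\{\Psi(Z)\le\Psi(\sqrt n\,x)\}=\Psi(\sqrt n\,Q(x,\theta))\{1+O(n^{-m})\},\tag{12}$$
$$n^{-k}\,x\cdot v=-\log\{\bar g(x,\theta)/\bar g(0,\theta)\}+\mathcal O(n^{-k-1}).\tag{13}$$

*Proof.* For any $v=\mathcal O(1)$,
$$\log\frac{\gamma_p(\sqrt nQ)\det\partial_xQ}{\gamma_p(\sqrt n\,x)}=n^{-k}\{-x\cdot v+\mathcal N(v)\},$$
where
$$\mathcal N(v)=-\frac{|v|^2}{2n^{k+1}}+n^k\log\det(\mathrm{Id}+n^{-k-1}\partial_xv).$$
Here $\mathcal N(v)=\mathcal O(n^{-1})$. If $\tilde v=\mathcal O(1)$ and $v-\tilde v=\mathcal O(a_n)$, then $\mathcal N(v)-\mathcal N(\tilde v)=\mathcal O(a_n/n)$.

Let $\mathcal Db(x)=\int_0^1\nabla b(ux)\,du$, so that $x\cdot\mathcal Db=b(x)-b(0)$. Define
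$$v_0=-n^k\mathcal D\log\bar g,\qquad v_{i+1}=v_0+\mathcal D\mathcal N(v_i).$$
Flatness gives $v_0=\mathcal O(1)$, and induction gives $v_{i+1}-v_i=\mathcal O(n^{-i-1})$. Take $v=v_m$. Then (13) holds, and
$$\gamma_p(\sqrt n\,x)\,\bar g(x,\theta)=C_{n,\theta}\,\gamma_p(\sqrt nQ)\det\partial_xQ\,\{1+O(n^{-m})\}$$
with $C_{n,\theta}$ free of $x$. Integrating over the whole ball and using (7) gives $C_{n,\theta}=1+O(n^{-m})$.

In the one-sided case $Q$ is increasing. In the other case the recursion commutes with orthogonal maps, so $Q$ is radial and increasing in the radius. In both cases $Q$ preserves the ordering defined by $\Psi$.

Now integrate over the tail set in (12). For $x$ in a small fixed ball, the error in (7) and the omitted Gaussian mass are relatively $O(n^{-m})$, as in Lemma 6. This proves (12). ∎

### The induction

We prove the following statement for every $k\ge0$.

**Claim $(I_k)$.** For each compact $K\subset\operatorname{int}\Theta$ and each $m$, there is a deterministic $w=\mathcal O(1)$ on $\mathbb R^p\times\mathbb R^d$, supported in a fixed compact set, such that
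$$Z=\sqrt n\,\{R_{1:p}+w(R_{1:p},\hat\theta_p)/n\}$$
has these two properties:

- **(a)** For some $c>0$, $\pi_k=\Psi(Z)\{1+O(n^{-m})\}$ uniformly on $\{\hat\theta_p\in K,\ |R_{1:p}|\le c\}$.
- **(b)** The factor $g=\Pi E[1_GA_h]$ of $Z$, where $h=(w(R_{1:p},t^p),0)$, is flat of order $k$ for $\theta$ near $K$.

Proposition 5 applies to $(Z,r_{p+1},\dots,r_d)$, because compact support makes $|Z|^2-|r_{1:p}|^2$ bounded. So $g$ is indeed a factor of $Z$. Claim $(I_0)$ holds with $w=0$.

**$(I_k)$ implies the theorem for $\pi_k$.** Apply $(I_k)$ to a compact set containing $K$ in its interior. For $\theta\in K$, the event in (a) fails with exponentially small probability, by (10) and Lemma 7.

For $e^{-c'n}\le\alpha\le1$ with $c'$ small, (7) gives
$$P_\theta(\Psi(Z)\le\alpha)\asymp\alpha,\qquad P_\theta\{|\Psi(Z)-\alpha|\le Cn^{-m}\alpha\}=O(n^{-m}\alpha).\tag{14}$$
Together with (a), this yields
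$$\mathsf F_{k,\theta}(\alpha)=P_\theta(\Psi(Z)\le\alpha)\{1+O(n^{-m})\}\tag{15}$$
in the same range. Take $m\ge k+1$ and apply Lemma 6.

**$(I_k)$ implies $(I_{k+1})$.** Keep this $Z$ and take $v$ from Lemma 8. Multiply $v$ by a fixed smooth cutoff equal to one near $\{0\}\times K$. Put
$$Z^+=\sqrt n\,Q(Z/\sqrt n,\hat\theta_p).$$
This has the required form, with $w^+=w+n^{-k}v(x+w/n,\theta)$.

Suppose $\hat\theta_p\in K$ and $|R_{1:p}|$ is small enough. Then $\pi_k\ge e^{-c'n}$. Using (a), (14), (15) and (12) at the parameter $\hat\theta_p$, we get
$$\pi_{k+1}=\mathsf F_{k,\hat\theta_p}(\pi_k)=\Psi(Z^+)\{1+O(n^{-m})\}.$$
This is (a) for $k+1$.

For (b), the new correction is $h^+=h+n^{-k}\zeta$, where
$$\zeta=\big(v(R_{1:p}+h_{1:p}/n,\ t^p),\,0\big).$$
Differentiating the inverse map along $h+un^{-k}\zeta$ gives $S_{h^+}-S_h=\mathcal O(n^{-k-1})$. Also $S_h-S_0=\mathcal O(n^{-1})$. So (8) gives, for $x\in\mathbb R^d$,
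$$\log A_{h^+}-\log A_h=n^{-k}\,x\cdot\zeta(S_0(x,\theta))+\mathcal O(n^{-k-1}).$$

Consider the slice $x=(x',0)$ with $x'\in\mathbb R^p$. At $s=S_0(x,\theta)$ the roots $R_{p+1},\dots,R_d$ vanish. Therefore $t^p=\dots=t^d=\theta$: on this slice the nuisance estimate equals the true value, for every $\varepsilon\in G$. It follows that
$$A_{h^+}-\exp\{n^{-k}x'\cdot v(x',\theta)\}\,A_h$$
is $\mathcal O(n^{-k})$ everywhere and $\mathcal O(n^{-k-1})$ on the slice.

Take expectations over $G$ and apply (11). The factor of $Z^+$ is
$$g^+(x',\theta)=\exp\{n^{-k}x'\cdot v(x',\theta)\}\,g(x',\theta)+\mathcal O(n^{-k-1}).$$
By (13), near $\{0\}\times K$ this equals $\bar g(0,\theta)\,g/\bar g+\mathcal O(n^{-k-1})$. Hence
$$\bar g^+=\bar g(0,\theta)+\mathcal O(n^{-k-1}),$$
so $g^+$ is flat of order $k+1$. ∎

## 7. Proof of Theorem 3

Put $\Omega_t=\sigma^{-1}(I-\rho W_2)(I-\lambda W_1)$ and $e_t(y)=\Omega_t(y-\mu_t)$. Then
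$$F(s,\varepsilon)=\mu_s+\Omega_s^{-1}\varepsilon,\qquad\ell(t;y)=\log|\det\Omega_t|+\sum_{i=1}^n\psi(e_t(y)_i).$$

Call a matrix *tame* if its absolute row and column sums are uniformly bounded. Call a vector tame if its entries are uniformly bounded. Sums and products preserve tameness. By (S1), $\Omega_t$, $\Omega_t^{-1}$, $\mu_t$ and all their derivatives are tame. The derivatives of $\log|\det\Omega_t|$ are traces of tame matrices, so they are $O(n)$.

**Regularity.** Take the Fraser–Reid–Wu choice of $H$. At a fixed argument, any derivative of $nL$ or $nH$, including the zeroth, is a deterministic $O(n)$ term plus a sum
$$Y=\sum_{i=1}^n f\big((A_1\varepsilon+b_1)_i,\dots,(A_l\varepsilon+b_l)_i\big).$$
Here the $A_a$ and $b_a$ are tame, and $f$ is a fixed function whose gradient has polynomial growth.

The row-sum bounds give bounded moments of every order for the arguments of $f$. In particular $EY=O(n)$.

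Replace the block $\varepsilon_j$ by an independent copy. By the mean value theorem and Hölder's inequality, the $i$th summand changes by at most $C_m\sum_a\|(A_a)_{ij}\|$ in $L^m$, where $(A_a)_{ij}$ is a $q\times q$ block. The column-sum bounds make the total change $O(1)$ in $L^m$.

The Doob martingale differences of $Y$ are therefore bounded in $L^m$. Burkholder's inequality gives $\|Y-EY\|_{L^m}\le C_m\sqrt n$, uniformly in the argument. Integrating over $\Theta^2$ or $\Theta^3$ and applying the Sobolev embedding proves that $L$ and $H$ are regular. This gives (A1) and admissibility.

**Local separation.** Fix $s\ne t$ and let $e=e_t(y)$. Under $P_t$ it has the law of $\varepsilon$. Under $P_s$ it has the law of $A\varepsilon+b$, where $A=\Omega_t\Omega_s^{-1}$ and $b=\Omega_t(\mu_s-\mu_t)$. Put
$$B=AA^\top-I=\Omega_t(\Sigma_s-\Sigma_t)\Omega_t^\top,\qquad \mathcal T(e)=e^\top Be+C_0\,b^\top e,$$
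where $C_0\ge1+\sup\|B\|_{\rm op}$. By (S1) and (S3),
$$\Delta:=E_s\mathcal T-E_t\mathcal T=\|B\|_F^2+b^\top Bb+C_0|b|^2\asymp n|t-s|^2 .$$

Both $B/|t-s|$ and $b/|t-s|$ are tame. The martingale bound above shows that $\mathcal T$ has variance $O(n|t-s|^2)$ under both laws. By Cauchy–Schwarz and the inequality $\int(\sqrt{dP_s}-\sqrt{dP_t})^2\le\mathrm{KL}(P_s\|P_t)$,
$$\Delta^2\le2\,\mathrm{KL}(P_s\|P_t)\,\{\operatorname{Var}_s\mathcal T+\operatorname{Var}_t\mathcal T+\Delta^2\}.$$
Letting $t\to s$ gives $I(s)\succeq c\,\mathrm{Id}$ uniformly. Since $\Lambda$ has bounded third derivatives, the inequality in (A2) holds for $|t-s|\le\delta_0$, with $\delta_0>0$ fixed.

**Global separation.** Let $|t-s|\ge\delta$. Let $\mathcal T_u$ be $\mathcal T$ evaluated after clipping each coordinate of $e$ to $[-u,u]$. Tameness and bounded fourth moments give $|E\mathcal T-E\mathcal T_u|\le Cn/u$ under both laws. Fix $u$ so large that
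$$E_s\mathcal T_u-E_t\mathcal T_u\ge cn\delta^2 .$$

The function $\mathcal T_u$ is Lipschitz for the $\ell^1$ norm, with a constant independent of $n$. Under either law, its $j$th martingale difference is therefore bounded by $C(1+|\varepsilon_j|)$. By (S2), the conditional moment generating function of this difference is at most $e^{Cz^2}$ for small $|z|$.

Let $\mathcal E$ be the event that $\mathcal T_u$ exceeds the midpoint of its two means. Chernoff's bound gives $P_t(\mathcal E)\le e^{-\eta n}$ and $P_s(\mathcal E^c)\le e^{-\eta n}$. Cauchy–Schwarz on $\mathcal E$ and on $\mathcal E^c$ yields
$$\int\sqrt{dP_s\,dP_t}\le2e^{-\eta n/2},$$
which proves (A3). Finally, $\mathrm{KL}(P_s\|P_t)\ge-2\log\int\sqrt{dP_s\,dP_t}$ gives (A2) for $|t-s|\ge\delta_0$. ∎

**Checking (S3).** It suffices that two Gram matrices, divided by $n$, be uniformly positive definite:

- that of the columns of $(X,\,W_1\mu_s)$, for $s\in\Theta$;
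- that of $I$, $W_2+W_2^\top$ and $W_2^\top W_2$, in the Frobenius inner product.

Indeed, the identity
$$(I-\lambda_tW_1)(\mu_s-\mu_t)=X(\beta_s-\beta_t)+(\lambda_s-\lambda_t)W_1\mu_s$$
shows that the mean controls $(\beta,\lambda)$. The covariance then controls $\sigma^{-2}\{I-\rho(W_2+W_2^\top)+\rho^2W_2^\top W_2\}$, and hence $(\rho,\sigma)$. With only one spatial term, the same reasoning shows that the second condition for its weight matrix and $X^\top X\succeq cn\,\mathrm{Id}$ suffice.

## 8. Sharpness and scope

The one-sided rate in Theorem 1 cannot be improved. Take i.i.d. exponential observations with mean $e^\theta$, and put $a=\bar ye^{-\theta}$. Then $R^2/2=a-1-\log a$, and
$$h^*(R)=\frac1R\log\frac{a-1}R=\frac13-\frac R{36}-\frac{R^2}{1620}+O(R^3).$$
The gamma density and Stirling's formula show that $r^*$ has factor
$$1+\frac1n\Big(\frac{h^{*}(x)^2}2-(h^*)'(x)-\frac1{12}\Big)+O(n^{-2})=1-\frac{13x}{1620\,n}+O\Big(\frac{x^2}n+\frac1{n^2}\Big).$$
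The relative error of $P(r^*\ge z)$ is therefore of exact order $(1+z)n^{-3/2}$ on $0\le z\le c\sqrt n$, for small $c$.

The theorems concern unconditional rejection probabilities, and hence the coverage of confidence sets obtained by inversion. They make no claim about inference conditional on an ancillary, or about the density of the MLE itself. The dimension $d$ is fixed, the model is correctly specified, and the constant $c$ is not explicit. The bootstrap is the ideal one, without Monte Carlo error. Smoothness of $L$ in $s$ excludes lattice data.
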